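\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\title{A short proof of the selfduality property of valuations on manifolds.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\ck{\mathcal{K}}
\def\cp{\mathcal{P}}
\def\qed{\hfill Q.E.D.\medskip}
\newcommand{\supp}{\operatorname{supp}}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\begin{document}
\maketitle
\setcounter{section}{-1}

\begin{abstract}
Alesker proved that the product and the integration functional define a perfect pairing between smooth valuations and compactly supported smooth valuations on a manifold. In this article that theorem is deduced from one application of Fubini's theorem. Its refinement for the canonical filtration follows by differentiating the same identity. The only auxiliary result needed is the density of the span of the valuations $K\mapsto\mu(K+A)$. This was known as a consequence of the Irreducibility Theorem, and here it is given an elementary proof.
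\end{abstract}

\tableofcontents

\section{Introduction.}
\setcounter{subsection}{1}

Smooth valuations on a manifold $X$ were introduced by Alesker \cite{part1}, \cite{part2}. They are finitely additive functions on compact submanifolds with corners, the first examples being smooth measures and the Euler characteristic. By work of Alesker and Fu \cite{part3} they form a commutative algebra $V^\infty(X)$. The ideal $V^\infty_c(X)$ of compactly supported valuations carries an integration functional $\int$. Our subject is the following theorem, known as the selfduality property or the Alesker--Poincar\'e duality.

\begin{theorem}[\cite{part4}, Theorem 6.1.1]\label{main}
For every smooth manifold $X$ the pairing
$$V^\infty(X)\times V^\infty_c(X)\to\CC,\qquad (\phi,\psi)\mapsto\int\phi\cdot\psi,$$
is perfect. That is, the associated map $V^\infty(X)\to(V^\infty_c(X))^*$ has zero kernel and weakly dense image.
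\end{theorem}

The original proof passes to the graded algebra of the canonical filtration on $V^\infty(X)$. This algebra is identified with the sections of a bundle of translation invariant valuations, and compact supports are handled by sheaf cohomology. The conclusion then comes from the Poincar\'e duality of \cite{poly}, which rests on the Irreducibility Theorem \cite{irred}.

The simplest proof known to us is due to Bernig \cite{bernig}. He expresses the pairing through differential forms and the Rumin operator. The theorem then follows from the Bernig--Br\"ocker description \cite{bb} of the forms defining the zero valuation. His formula is first checked on $\RR^n$ for the valuations
$$\mu_A(K):=\mu(K+A),$$
where $\mu$ is a smooth density and $A$ is a smooth strictly convex body. It is then extended using the density of their span, which comes from \cite{part1} and depends on the Irreducibility Theorem and the Casselman--Wallach theorem.

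Our proof is as follows. If the density $\nu$ has compact support, then so does $\nu_B$, and Fubini's theorem gives
\begin{equation}\label{intro-id}
\int\phi\cdot\nu_B=\int_{\RR^n}\phi(y-B)\,d\nu(y).
\end{equation}
A non-zero valuation is non-zero on some convex body $-B$ in some chart. So the right hand side is non-zero for a suitable $\nu$, and the theorem follows. Differentiating \eqref{intro-id} under dilations of $B$ gives the sharper filtered statement of \cite{part4} as well (Theorem \ref{filtered}).

The identity \eqref{intro-id} is not new. For $\phi=\mu_A$ it is the first step of Bernig's computation (\cite{bernig}, proof of Theorem 1.3). The slicing behind it goes back to \cite{poly}, and formulas of this type for families of diffeomorphisms were proved by Bernig, Fu and Solanes \cite{bfs} and by Fu \cite{fu}. Evaluation on a convex set in a chart is used for another purpose in Subsection 8.2 of \cite{part4}.

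We add two things. The first is the observation that \eqref{intro-id} by itself implies the theorem. This removes the formula for the pairing in terms of forms, the Rumin operator, the Bernig--Br\"ocker theorem, the Euler--Verdier involution, and partitions of unity for valuations. The second is a direct proof that the $\mu_A$ span a dense subspace (Lemma \ref{density}), which removes the appeal to the Irreducibility Theorem. The closest earlier work on this point is that of Knoerr \cite{knoerr1}, \cite{knoerr2} in the translation invariant setting. He writes smooth area measures as combinations of mixed area measures of ellipsoids with smooth coefficients, and he derives McMullen's conjecture from the representation of valuations by forms.

We take as given only the construction of the objects which occur in the statement. It is recalled in Section \ref{background}. The density lemma is proved in Section \ref{density-section} and the theorem in Section \ref{selfduality}. A reader who accepts the density, as both earlier proofs do, may skip Section \ref{density-section}.

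\section{Background.}\label{background}

Everything in this section is standard. Subsection \ref{notation} fixes notation, Subsection \ref{valuations} lists the definitions and facts which we quote, and Subsection \ref{variation-section} records the first variation formula.

\subsection{Notation.}\label{notation}

$\bullet$ $X$ is a smooth manifold of dimension $n\geq1$, not necessarily orientable, and $\cp(X)$ is the family of its compact submanifolds with corners.

$\bullet$ $\ck$ is the family of non-empty compact convex subsets of $\RR^n$, and $\ck^+\subset\ck$ consists of the bodies with smooth boundary of positive Gauss curvature. The family $\ck^+$ is closed under Minkowski addition and is dense in $\ck$ in the Hausdorff metric \cite{schneider}.

$\bullet$ $Y:=\RR^n\times S^{n-1}$, with points $(x,u)$. The normal cycle $N(K)\subset Y$ of $K\in\ck$ consists of the boundary points of $K$ together with their outer unit normals.

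$\bullet$ On $Y$ we have the forms
$$\alpha:=\sum_i u_i\,dx_i,\qquad \beta:=\sum_i(-1)^{i-1}u_i\,dx_1\wedge\dots\wedge\widehat{dx_i}\wedge\dots\wedge dx_n.$$
Both $\alpha$ and $d\alpha$ vanish on all normal cycles. For $K\in\ck^+$ the form $\beta$ restricts to the area form of $N(K)\simeq\partial K$.

$\bullet$ For $A\in\ck^+$ or $A=\{0\}$, with support function $h_A$, put
$$G_A(x,u):=(x+\nabla h_A(u),u).$$
This diffeomorphism of $Y$ carries $N(K)$ to $N(K+A)$.

\subsection{Some valuation theory.}\label{valuations}

A \emph{smooth valuation} on $X$ is a function $\phi\colon\cp(X)\to\CC$ of the form
\begin{equation}\label{forms}
\phi(P)=\int_P\mu+\int_{N(P)}\omega.
\end{equation}
Here $\mu$ is a smooth density, $N(P)$ is the normal cycle of $P$, and $\omega$ is a smooth $(n-1)$-form on the cosphere bundle, twisted by the orientation bundle of $X$. The space $V^\infty(X)$ has the quotient of the $C^\infty$ topology on the pairs $(\mu,\omega)$. This description is now the customary definition; it agrees with the original one by \cite{part2}. When $X=\RR^n$ the cosphere bundle is $Y$, and we write $[\omega]$ for the valuation defined by $(0,\omega)$.

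We use the following four facts.

\medskip
(V1) \emph{Locality} \cite{part2}. The spaces $V^\infty(U)$, for open $U\subset X$, form a sheaf. In particular a compactly supported valuation on $U$ extends by zero to $X$.

\medskip
(V2) \emph{Convex sets} (\cite{part2}, Proposition 2.4.10). On $\RR^n$ formula \eqref{forms} defines a continuous function on $\ck$. This function depends only on $\phi$ and determines $\phi$. Hence $\phi$ is determined by its values on $\ck^+$.

\medskip
(V3) \emph{The product} (\cite{part3}; in this form, \cite{bernig}, Section 1). The product on $V^\infty(X)$ is bilinear, continuous and commutative. It commutes with diffeomorphisms and with restrictions to open sets. On $\RR^n$ its defining rule is
\begin{equation}\label{product}
(\mu_A\cdot\nu_B)(K)=(\mu\boxtimes\nu)\big(\Delta(K)+A\times B\big).
\end{equation}
Here $\mu,\nu$ are smooth densities, $A,B\in\ck^+$, $K\in\ck$, and $\Delta\colon\RR^n\to\RR^n\times\RR^n$ is the diagonal map.

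\medskip
(V4) \emph{Integration} (the definition in \cite{part4}, Section 5). For $\psi\in V^\infty_c(X)$ one sets $\int\psi:=\psi(D)$, where $D$ is any compact smooth domain containing $\supp\psi$ in its interior. The space $V^\infty_c(X)$ is the inductive limit of its subspaces of valuations supported in a fixed compact set.

\begin{remark}
In \cite{part4} the rule \eqref{product} is recorded in differentiated form: one takes $A=\sum\lambda_iA_i$, $B=\sum\lambda'_jB_j$ and differentiates at $\lambda=\lambda'=0$. The product is the same. Note also that (V1) and (V2) are already needed for a rule on convex sets in charts to specify a product on $X$.
\end{remark}

\subsection{The first variation.}\label{variation-section}

\begin{lemma}\label{variation}
Let $\mu=f(x)\,dx$ be a smooth density and let $C\in\ck^+$. Let $A\in\ck^+$ or $A=\{0\}$. Then for $t\geq0$
\begin{equation}\label{var}
\mu_{A+tC}=\mu_A+\Big[\int_0^tG_{A+sC}^*\big(h_C(u)f(x)\beta\big)\,ds\Big].
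\end{equation}
In particular $\mu_{tC}$ is a smooth valuation, given by forms depending smoothly on $t\geq0$. For $0\leq t\leq1$ these forms vanish over the complement of the set $\supp\mu-[0,1]\cdot C$.
\end{lemma}

\noindent{\bf Proof.} By continuity it is enough to evaluate \eqref{var} on $K\in\ck^+$. The boundary of $K+A+sC$ is parametrized by $x+\nabla h_A(u)+s\nabla h_C(u)$, where $(x,u)\in N(K)$, and its outer normal is $u$. So it moves with normal velocity $\langle\nabla h_C(u),u\rangle=h_C(u)$. Hence
$$\frac{d}{ds}\,\mu(K+A+sC)=\int_{N(K+A+sC)}h_Cf\beta=\int_{N(K)}G_{A+sC}^*(h_Cf\beta).$$
Integration in $s$ gives \eqref{var}. For the remaining claims take $A=\{0\}$ and note that $\nabla h_C(u)\in C$. \qed

\section{A density lemma.}\label{density-section}
\setcounter{subsection}{1}\setcounter{theorem}{0}\setcounter{equation}{0}

The result of this section is Lemma \ref{density}. It uses a classical fact of symplectic linear algebra, which also plays a role in \cite{bb}. We include a proof of it.

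\begin{lemma}\label{symplectic}
Let $(W,\Omega)$ be a symplectic vector space of dimension $2m$. Suppose that $\eta\in\wedge^mW^*$ satisfies $\Omega\wedge\eta=0$ and vanishes on every Lagrangian subspace. Then $\eta=0$.
\end{lemma}

\noindent{\bf Proof.} We use induction on $m$, the case $m=0$ being trivial. Contracting $\Omega\wedge\eta=0$ with a vector $v\neq0$ gives
\begin{equation}\label{contract}
\Omega\wedge\iota_v\eta=-\iota_v\Omega\wedge\eta.
\end{equation}
Let $H:=\ker\iota_v\Omega$. The form $(\iota_v\eta)|_H$ descends to the symplectic space $H/\RR v$. There it satisfies the first hypothesis by \eqref{contract}, and the second because Lagrangian subspaces of $H/\RR v$ lift to Lagrangian subspaces of $W$. So it is zero, which means that $\iota_v\Omega\wedge\iota_v\eta=0$. Polarizing, we get
$$\iota_v\Omega\wedge\iota_w\eta+\iota_w\Omega\wedge\iota_v\eta=0\qquad\mbox{for all }v,w\in W.$$
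Let $v$ run over a basis, multiply on the left by the dual covector $v^*$, and sum. Since $\sum v^*\wedge\iota_v$ multiplies a form by its degree, the result is $2\,\Omega\wedge\iota_w\eta=m\,\iota_w\Omega\wedge\eta$. With \eqref{contract} this gives $(m+2)\,\iota_w\Omega\wedge\eta=0$. Every covector has the form $\iota_w\Omega$, and $\deg\eta<2m$. Hence $\eta=0$. \qed

\begin{lemma}\label{density}
The valuations $\mu_A$, with $\mu$ a smooth density and $A\in\ck^+$, span a dense subspace of $V^\infty(\RR^n)$.
\end{lemma}

\noindent{\bf Proof.} Let $M$ be the closed span. It contains every density, since $\mu=\lim_{t\to0}\mu_{tC}$ by Lemma \ref{variation}. Let $E$ be the closed space of $(n-1)$-forms $\omega$ on $Y$ with $[\omega]\in M$. We have to show that $E$ contains all forms.

Differentiating \eqref{var} at $t=0$ shows that $G_A^*(h_Cf\beta)\in E$ for all $A,C\in\ck^+$ and $f\in C^\infty(\RR^n)$. A smooth real function on $S^{n-1}$ becomes the support function of a body in $\ck^+$ when a large constant is added. So the products $h_C(u)f(x)$ span a dense subspace of $C^\infty(Y)$. Since $G_A$ is a diffeomorphism, it follows that
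$$F\cdot G_A^*\beta\in E\qquad\mbox{for all }F\in C^\infty(Y),\ A\in\ck^+.$$
The space $E$ also contains all multiples of $\alpha$ and of $d\alpha$, because they define the zero valuation. It now suffices to check that the forms $G_A^*\beta$ and the multiples of $\alpha$ and $d\alpha$ span $\wedge^{n-1}T^*Y$ at each point. Indeed, a partition of unity then puts every compactly supported form in $E$, and such forms are dense.

Fix a point $(x,u)$ and rotate the coordinates so that $u=e_n$. Put $m:=n-1$. Working modulo $\alpha$ means restricting to $W:=\ker\alpha$. On $W$ the form $d\alpha$ is the symplectic form $\Omega=\sum_{i\leq m}du_i\wedge dx_i$. Given a positive definite symmetric $m\times m$ matrix $r$, let $A$ be the ellipsoid with $h_A(u)^2=\sum_{i,j\leq m}r_{ij}u_iu_j+u_n^2$. At our point $G_A^*\beta$ equals, up to sign,
$$\theta_r:=\bigwedge_{i=1}^m\Big(dx_i+\sum_{j=1}^mr_{ij}\,du_j\Big).$$
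The wedge pairing on $\wedge^mW^*$ is non-degenerate. Let $\eta\in\wedge^mW^*$ be orthogonal to all $\theta_r$ and to all multiples of $\Omega$. Then $\Omega\wedge\eta=0$. The identity $\eta\wedge\theta_r=0$ is polynomial in $r$, so it holds for all symmetric $r$. It says that $\eta$ vanishes on the Lagrangian subspace $\{dx=-r\,du\}$. These subspaces are dense among all Lagrangian ones. By Lemma \ref{symplectic}, $\eta=0$. So the forms in question span. \qed

\section{The selfduality property of valuations.}\label{selfduality}

Theorem \ref{main} is proved in Subsection \ref{main-proof}, and its filtered version in Subsection \ref{filtration}.

\subsection{Proof of the main theorem.}\label{main-proof}

\begin{lemma}\label{identity}
Let $\nu$ be a compactly supported smooth density on $\RR^n$ and let $B\in\ck^+$. Then $\nu_B\in V_c^\infty(\RR^n)$, and for every $\phi\in V^\infty(\RR^n)$
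\begin{equation}\label{key}
\int\phi\cdot\nu_B=\int_{\RR^n}\phi(y-B)\,d\nu(y).
\end{equation}
\end{lemma}

\noindent{\bf Proof.} By Lemma \ref{variation} the valuation $\nu_B$ is supported in the compact set $S:=\supp\nu-[0,1]\cdot B$. The same holds for $\phi\cdot\nu_B$, as the product commutes with restrictions. Choose a closed ball $D$ containing $S$ in its interior. The left hand side of \eqref{key} is then $(\phi\cdot\nu_B)(D)$.

Both sides are linear and continuous in $\phi$: the left one by (V3), the right one by \eqref{forms}. By Lemma \ref{density} we may therefore assume that $\phi=\mu_A$. For $y\in\supp\nu$ we have $y-B\subset D$, so
$$\{x\mid(x,y)\in\Delta(D)+A\times B\}=\big(D\cap(y-B)\big)+A=y-B+A.$$
Now \eqref{product} and Fubini's theorem give
$$(\mu_A\cdot\nu_B)(D)=\int\mu(y-B+A)\,d\nu(y)=\int\mu_A(y-B)\,d\nu(y).$$
\qed

\noindent{\bf Proof} of Theorem \ref{main}. For fixed $\phi$ the functional $\psi\mapsto\int\phi\cdot\psi$ is continuous by (V3) and (V4), so the map in the theorem is defined.

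Let $\phi\neq0$. By (V1) and (V2) there are a chart $U\simeq\RR^n$ and a body $K\in\ck^+$ in it with $\phi(K)\neq0$. The continuous function $y\mapsto\phi(y+K)$ is not identically zero. Hence $\int\phi(y+K)\,d\nu(y)\neq0$ for some compactly supported smooth density $\nu$. Let $\psi\in V_c^\infty(X)$ be the extension of $\nu_{-K}$ by zero. The integral of $\phi\cdot\psi$ may be computed on a ball in $U$, so Lemma \ref{identity} gives $\int\phi\cdot\psi\neq0$. This proves injectivity.

A weakly continuous linear functional on $(V_c^\infty(X))^*$ is evaluation at some $\psi_0\in V_c^\infty(X)$. If it vanishes on the image of $V^\infty(X)$, then $\int\psi_0\cdot\phi=0$ for all $\phi\in V^\infty(X)$, by commutativity. The injectivity just proved forces $\psi_0=0$. By the Hahn--Banach theorem the image is dense. \qed

\subsection{The filtered version.}\label{filtration}

We recall the canonical filtration $V^\infty(X)=W_0\supset\dots\supset W_n$, and put $W_{n+1}:=0$. For $i\leq n$, membership in $W_i$ is a local condition. In any chart $U\simeq\RR^n$ it means that
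$$\frac{d^k}{dt^k}\Big|_{t=0}\phi(y+tK)=0\qquad\mbox{for all }k<i,\ y\in\RR^n,\ K\in\ck$$
(\cite{part1}, Section 3; \cite{part2}, Subsection 3.1). The next statement contains both parts of Theorem 6.1.2 of \cite{part4}.

\begin{theorem}\label{filtered}
Let $0\leq i\leq n$ and $\phi\in V^\infty(X)\setminus W_{i+1}$. Then $\int\phi\cdot\psi\neq0$ for some compactly supported $\psi\in W_{n-i}$.
\end{theorem}

\noindent{\bf Proof.} The case $i=n$ is Theorem \ref{main}, so let $i<n$. Passing to a chart as before, we may assume that $X=\RR^n$.

The number $\phi(y+tK)$ is obtained by integrating over $K$ and $N(K)$ the pull-backs of the forms of $\phi$ under $x\mapsto y+tx$ and $(x,u)\mapsto(y+tx,u)$. So it is smooth in $(y,t)$ for $t\geq0$, and
$$c_k(y,K):=\frac{d^k}{dt^k}\Big|_{t=0}\phi(y+tK)$$
is a smooth valuation in $K$. Since $\phi\notin W_{i+1}$, by (V2) there are $k\leq i$ and $K\in\ck^+$ with $c_k(\cdot,K)\not\equiv0$. Choose a compactly supported smooth density $\nu$ with $\int c_k(y,K)\,d\nu(y)\neq0$. Put $B:=-K$ and
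$$\psi:=\frac{d^k}{dt^k}\Big|_{t=0}\nu_{tB}.$$
By Lemma \ref{variation}, $t\mapsto\nu_{tB}$ is a smooth curve of valuations, supported in one compact set for $0\leq t\leq1$. So $\psi\in V_c^\infty(\RR^n)$, and we may differentiate \eqref{key} with $tB$ in place of $B$. This gives
$$\int\phi\cdot\psi=\int c_k(y,K)\,d\nu(y)\neq0.$$

It remains to see that $\psi\in W_{n-i}$. Fix $y\in\RR^n$ and $L\in\ck$. The function $g(s,t):=\nu_{tB}(y+sL)=\nu(y+sL+tB)$ is smooth for $s,t\geq0$, by Lemma \ref{variation} and the description by pull-backs above. It is $O((s+t)^n)$ near the origin, being the measure of a set of diameter $O(s+t)$. Hence its partial derivatives of total order less than $n$ vanish at the origin. As $\psi(y+sL)=\partial_t^kg(s,0)$, we conclude that $\psi\in W_{n-k}\subset W_{n-i}$. \qed

\end{document}
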